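# A short proof of the hop-constrained Ramsey embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filtser proved that the hop-constrained distances of a weighted graph admit Ramsey-type embeddings into ultrametrics. His theorem has two incomparable versions. We prove each in under a page by an explicit random construction, without vertex measures or the minimax theorem. Running one construction after the other gives a bound that contains both versions: distortion $O(k)$, hop-stretch $O(k\log\log n)$ and inclusion probability $n^{-1/k}$, for arbitrary aspect ratio.

## 1. Introduction

Let $G$ be an undirected graph on a set $V$ of $n\ge4$ vertices, with positive edge weights. Scale the weights to lie in $[1,W]$, where $W$ is the aspect ratio. Fix a hop bound $h\in\{1,\dots,n\}$.

For an integer $a\ge1$, let $d_a(u,v)$ be the least weight of a $u$–$v$ path with at most $ah$ edges, or $\infty$ if there is none. Thus $d_1$ is the $h$-hop distance, and $d_1(u,v)\in[1,hW]\cup\{\infty\}$ for $u\ne v$. The functions $d_a$ need not be metrics. They are symmetric and nonincreasing in $a$, and concatenating paths gives

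$$d_{a+b}(u,z)\le d_a(u,v)+d_b(v,z).\tag{1}$$

An *ultrametric* is a metric $U$ with $U(u,z)\le\max\{U(u,v),U(v,z)\}$. As in [Fil21], it may take the value $\infty$.

**Definition.** An *$(\alpha,\beta,p)$-embedding* is a random pair $(U,M)$, where $U$ is an ultrametric on $V$ and $M\subseteq V$, such that:

- in every outcome, $d_\beta(u,v)\le U(u,v)$ for all $u,v\in V$;
- in every outcome, $U(u,v)\le\alpha\, d_1(u,v)$ for all $u\in V$ and $v\in M$;
- $\Pr[v\in M]\ge p$ for every $v\in V$.

Here $\alpha$ is the *distortion*, $\beta$ the *hop-stretch* and $p$ the *inclusion probability*. The first condition implies that $U$ dominates the shortest-path metric of $G$.

### Previous results

Without hop constraints, Mendel and Naor [MN07] obtained the asymptotically optimal tradeoff: distortion $O(k)$ on a subset of $n^{1-1/k}$ points. Other short proofs are due to Naor and Tao [NT12] and Bartal [Bar21]. All three use the triangle inequality, which $d_1$ lacks.

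Haeupler, Hershkowitz and Zuzic [HHZ21] introduced the hop-constrained problem. For polynomial aspect ratio they obtained $\alpha,\beta=O(\varepsilon^{-1}\log^2n)$ and $p=1-\varepsilon$, for pairs inside $M$. Filtser's main result improves this.

**Theorem** ([Fil21, Theorems 1 and 2]). *For every $k\in\{1,\dots,n\}$ there are embeddings with $p=\Omega(n^{-1/k})$ and*

1. *$\alpha=O(k)$ and $\beta=O(k\log n)$, provided $W=n^{O(1)}$;*
2. *$\alpha,\beta=O(k\log\log n)$, for arbitrary $W$.*

*For every $\varepsilon\in(0,1)$, both statements also hold with $p=1-\varepsilon$ and with $\varepsilon^{-1}\log n$ in place of $k$.*

A recent preprint [TwB26] studies such embeddings with logarithmic *expected* distortion, a guarantee not considered here. I have seen only an excerpt of it, so the comparisons below are with [Fil21], and I cannot exclude some overlap.

### What is new

**Theorem 1.** *Let $k\ge2$ be an integer and let $L=\lceil\log_2\log_2n\rceil$. For every $G$ and $h$ there are embeddings with the following parameters.*

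| | distortion | hop-stretch | inclusion probability |
|---|---|---|---|
| (a) | $9k$ | $2\lceil k\log_2(4hW)\rceil$ | $n^{-2/k}$ |
| (b) | $12kL$ | $12kL$ | $n^{-2/k}$ |
| (c) | $15k$ | $48kL$ | $n^{-4/k}$ |

Replacing $k$ by $4k$ makes each inclusion probability at least $n^{-1/k}$, for every integer $k\ge1$. Taking $k=\lceil4\varepsilon^{-1}\ln n\rceil$ makes it at least $e^{-\varepsilon}\ge1-\varepsilon$. So (a) and (b) give Filtser's two theorems at full strength, in both parameter regimes. Their proofs, in Sections 2 and 3, are independent of each other.

Part (c) strengthens both theorems. Filtser asked whether the $\log\log n$ factors in his Theorem 2 can be removed [Fil21, §1.3, item 3]. Part (c) removes the one in the distortion. I do not know whether the one in the hop-stretch is necessary.

The proofs in [Fil21] build a multilevel partition for an arbitrary vertex measure, using three nested procedures. They track the measure of marked vertices through a sequence of residual graphs, convert between two normalizations of the measure, and apply the minimax theorem. Infinite distances need a separate reduction, and a constructive version needs multiplicative weights.

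None of these steps appears here. We write down the distribution and bound $\Pr[v\in M]$ directly for a fixed vertex. The only outside facts needed are elementary inequalities, namely AM–GM and Bernoulli's inequality.

### Sources of the ideas

In Section 2, clustering by a random order is from [CKR04], and the telescoping product of ball sizes is from [MN07]; see also [NT12]. One order is used for all scales in [BGS16]. A hop budget that grows additively with the scale appears in [Fil21]. The new ingredient is to replace balls by endpoints of walks with geometrically shrinking steps. This removes both hops and the triangle inequality from the probabilistic argument.

In Section 3, the repeated-squaring argument goes back to Seymour [Sey95] and is also used in [ACEFN20, Fil21]. Recursive splitting in two is as in [Bar21], and truncated exponential radii are from [Bar96, ABN11]. The new ingredient is the per-vertex inequality (3), which replaces the measures and the minimax step.

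## 2. A random order: proof of (a)

Put $\lambda=1+1/k$, so that $2\le\lambda^k\le3$. Let $\ell:V\times V\to[0,\infty]$ be symmetric, with $\ell(v,v)=0$ and $\ell(u,v)\ge1$ for $u\neq v$. No triangle inequality is assumed.

For $0<R<\infty$, an *$R$-ramp from $v$ to $c$* is a sequence of vertices $v=v_0,v_1,v_2,\dots$ that is eventually equal to $c$ and satisfies

$$\ell(v_j,v_{j+1})\le R\lambda^{-j}\qquad\text{for all }j\ge0.$$

Its total $\ell$-length is at most $R\sum_{j\ge0}\lambda^{-j}=(k+1)R$.

**Lemma 2.** *There is a random pair $(U,M)$, with $U$ an ultrametric on $V$ and $M\subseteq V$, such that:*

1. *$U(u,v)\le\ell(u,v)$ for all $u\in V$ and $v\in M$;*
2. *if $0<U(u,v)<\infty$, there are $3U(u,v)$-ramps from $u$ and from $v$ to a common vertex;*
3. *$\Pr[v\in M]\ge n^{-2/k}$ for every $v\in V$.*

*Proof.* For $t\in\mathbb Z$, let $N_t(v)$ be the set of endpoints of $\lambda^t$-ramps from $v$. It contains $v$, and equals $\{v\}$ when $t<0$. Prepending one step to a ramp shows that

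$$\ell(u,v)\le\lambda^t\quad\Longrightarrow\quad N_{t-1}(v)\subseteq N_t(u)\subseteq N_{t+1}(v).\tag{2}$$

Taking $u=v$ shows that $N_t(v)$ grows with $t$.

Order $V$ uniformly at random, and let $c_t(v)$ be the first vertex of $N_t(v)$. Independently, let $S\subseteq\mathbb Z$ be a uniformly random residue class modulo $k$. With the convention $\sup\emptyset=0$, define

$$U(u,v)=\sup\{\lambda^t:\ t\in S,\ c_t(u)\ne c_t(v)\},$$

$$M=\{v:\ c_{t+1}(v)\in N_{t-1}(v)\text{ for all }t\in S\}.$$

If $c_t(u)\ne c_t(z)$, then $c_t(v)$ differs from at least one of them. Also $c_t(v)=v$ for $t<0$, so $U$ is positive on distinct vertices. Hence $U$ is an ultrametric.

*Property 1.* Let $v\in M$, and let $t\in S$ satisfy $\lambda^t\ge\ell(u,v)$. The first vertex of $N_{t+1}(v)$ lies in $N_{t-1}(v)$, so it is first in every set between these two. By (2), both $N_t(u)$ and $N_t(v)$ are such sets. Thus $c_t(u)=c_t(v)$, and this $t$ does not contribute to $U(u,v)$.

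*Property 2.* Here $U(u,v)=\lambda^t$ for some $t\in S$. Since $t+k\in S$, we have $c_{t+k}(u)=c_{t+k}(v)$. This vertex is the end of $\lambda^{t+k}$-ramps from both $u$ and $v$, and $\lambda^{t+k}\le3U(u,v)$.

*Property 3.* Fix $v$. Let $E_t$ be the event $c_{t+1}(v)\in N_{t-1}(v)$. Its probability is

$$q_t=\frac{|N_{t-1}(v)|}{|N_{t+1}(v)|}.$$

All but finitely many $q_t$ equal $1$, and telescoping gives $\prod_{t\in\mathbb Z}q_t\ge n^{-2}$.

Permuting the vertices of $N_{t-1}(v)$ among themselves does not affect $E_t$. So $E_t$ is independent of their relative order, which determines every $E_s$ with $s\le t-2$. As $k\ge2$, the events indexed by one residue class are therefore mutually independent. By AM–GM,

$$\Pr[v\in M]=\frac1k\sum_{s=1}^{k}\ \prod_{t\equiv s\ (\mathrm{mod}\ k)}q_t\ \ge\ \Big(\prod_{t\in\mathbb Z}q_t\Big)^{1/k}\ \ge\ n^{-2/k}.\qquad\square$$

**Proof of Theorem 1(a).** Apply Lemma 2 with $\ell=d_1$. Set $U'=9kU$ on pairs with $U\le hW$, and $U'=\infty$ on the other pairs. This is a nondecreasing function of $U$, so it is an ultrametric. We output $(U',M)$, whose inclusion probability is given by property 3.

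If $v\in M$ and $d_1(u,v)<\infty$, then $U(u,v)\le d_1(u,v)\le hW$. Hence $U'(u,v)\le9k\,d_1(u,v)$.

For the lower bound we may assume $0<U(u,v)\le hW$. Let $R=3U(u,v)$ and $b=\lceil k\log_2(4hW)\rceil$. Then $R\lambda^{-b}\le3/4<1$, so every $R$-ramp has reached its endpoint after $b$ steps. Applying (1) along the two ramps of property 2 gives

$$d_{2b}(u,v)\le2(k+1)R\le9k\,U(u,v)=U'(u,v).\qquad\square$$

## 3. A random cut: proof of (b)

Put $\beta=12kL$. When the vertices of a graph are split into two parts, call a vertex *safe* if it has no neighbor in the other part.

**Lemma 3.** *Let $H$ be an unweighted graph on a set $X$ of at most $n$ vertices, with two vertices at distance greater than $\beta$ (possibly $\infty$). There is a random split of $X$ into two nonempty parts such that every $v\in X$ satisfies*

$$\mathbb E\Big[\mathbf 1_{\{v\text{ is safe}\}}\,\big(|X|/|X_v|\big)^{2/k}\Big]\ge1,\tag{3}$$

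*where $X_v$ is the part containing $v$.*

*Proof.* The balls of radius $6kL$ around the two distant vertices are disjoint. So one of them, with center $z$, contains at most half of $X$. Let $f(r)$ be the fraction of $X$ within distance $r$ of $z$.

Some $r\in\{0,6k,\dots,6k(L-1)\}$ satisfies $f(r)\ge f(r+6k)^2$. Otherwise we would have

$$1/n\le f(0)<f(6kL)^{2^L}\le2^{-2^L}\le1/n.$$

Fix such an $r$ and put $x=f(r+6k)\le1/2$.

Choose $J\in\{1,\dots,3k\}$ with probabilities $p_j$ proportional to $x^{j/k}$. Split $X$ into the ball $A$ of radius $r+2J-1$ around $z$ and its complement. Then $x^2\le|A|/|X|\le x$, so both parts are nonempty.

Fix $v$. Let $i$ be the least index in $\{1,\dots,3k\}$ with $\operatorname{dist}_H(z,v)\le r+2i$, or let $i=3k$ if there is none. Put $\gamma=(1-x^2)^{-1/k}\ge1$.

- If $J<i$, then $\operatorname{dist}_H(z,v)>r+2J$. So $v$ is safe and outside $A$, and $(|X|/|X_v|)^{2/k}\ge\gamma^2\ge\gamma$.
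- If $J>i$, then $\operatorname{dist}_H(z,v)\le r+2J-2$. So $v$ is safe and inside $A$, and $(|X|/|X_v|)^{2/k}\ge x^{-2/k}\ge\gamma x^{-1/k}$, because $x\le1-x^2$.

Since $p_jx^{-1/k}=p_{j-1}$, the expectation in (3) is at least

$$\gamma\Big(\sum_{j<i}p_j+\sum_{j>i}p_{j-1}\Big)=\gamma\,(1-p_{3k}).$$

The $p_j$ decrease, so $p_k\le1/k$ and $p_{3k}=x^2p_k\le x^2/k$. Finally, $\gamma(1-x^2/k)\ge1$ by Bernoulli's inequality $(1-x^2/k)^k\ge1-x^2$. $\square$

**Proof of Theorem 1(b).** We split $V$ recursively into singletons. Given $X\subseteq V$ with $|X|\ge2$, let

$$\Delta(X)=\max_{u,v\in X}d_\beta(u,v)\in(0,\infty],$$

where distances are always measured in $G$. Let $H_X$ be the graph on $X$ that joins distinct $u,v$ when $\beta\,d_1(u,v)<\Delta(X)$.

By (1), two vertices joined by a path of at most $\beta$ edges in $H_X$ have $d_\beta<\Delta(X)$. This holds also when $\Delta(X)=\infty$. So a pair attaining $\Delta(X)$ is at distance greater than $\beta$ in $H_X$. Split $X$ by Lemma 3, and recurse on both parts with fresh randomness.

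For $u\ne v$, let $U(u,v)=\Delta(X)$, where $X$ is the set whose split separates $u$ from $v$. Let $M$ be the set of vertices that are safe in every split they take part in.

Since $\Delta$ is monotone under inclusion, $U$ is an ultrametric. By the definition of $\Delta$, we have $U\ge d_\beta$. If $v\in M$ is separated from $u$ in the split of $X$, then $u$ and $v$ are not adjacent in $H_X$. Hence $U(u,v)=\Delta(X)\le\beta\,d_1(u,v)$.

Finally, we show by induction on $|X|$ that each $v\in X$ is safe throughout the recursion on $X$ with probability at least $|X|^{-2/k}$. This is clear for singletons. Otherwise, by the induction hypothesis and (3), the probability is at least

$$\mathbb E\big[\mathbf 1_{\{v\text{ is safe}\}}\,|X_v|^{-2/k}\big]\ge|X|^{-2/k}.$$

Taking $X=V$ finishes the proof. $\square$

## 4. Both bounds at once: proof of (c)

In part (a), the aspect ratio served only to bound the number of steps in a ramp. The ultrametric of part (b) lets us shortcut all but the first $\beta=12kL$ steps.

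**Proof of Theorem 1(c).** Sample $(\rho,M_1)$ from part (b). Then sample $(U,M_2)$ from Lemma 2, applied to

$$\ell=\max\{d_1,\ \rho/\beta\}.$$

Output $(15k\,U,\ M_1\cap M_2)$.

Lemma 2 applies for every outcome of the first sample, so $\Pr[v\in M_1\cap M_2]\ge n^{-4/k}$. For $v\in M_1\cap M_2$ and any $u$, we have $U(u,v)\le\ell(u,v)=d_1(u,v)$. This gives distortion $15k$.

Now let $v_0,v_1,\dots$ be an $R$-ramp ending at $c$. Applying (1) to its first $\beta$ steps gives $d_\beta(v_0,v_\beta)\le(k+1)R$. Since $\rho$ is an ultrametric and $d_\beta\le\rho\le\beta\ell$, the remaining steps give

$$d_\beta(v_\beta,c)\le\rho(v_\beta,c)\le\max_{j\ge\beta}\rho(v_j,v_{j+1})\le\beta R\lambda^{-\beta}\le kR.$$

The last inequality uses $\lambda^\beta\ge1+\beta/k$. Hence $d_{2\beta}(v_0,c)\le(2k+1)R$.

If $0<U(u,v)<\infty$, apply this to the two ramps from Lemma 2, with $R=3U(u,v)$:

$$d_{4\beta}(u,v)\le6(2k+1)\,U(u,v)\le15k\,U(u,v).$$

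For the other pairs this inequality is trivial. So the hop-stretch is $4\beta=48kL$. $\square$

**Remark (sampling).** Both constructions are algorithms as they stand. Section 3 makes $n-1$ splits, each by breadth-first search and one draw from an explicit distribution.

In Section 2, the ramps never need to be listed. The label $c_t(v)$ is the first vertex among $\{c_{t-1}(u):\ell(u,v)\le\lambda^t\}$, so in each round every vertex adopts the earliest label nearby. The labels stop changing within $n$ rounds after $\lambda^t$ exceeds the largest finite value of $\ell$. Thus $O(n+k\log(nW))$ rounds suffice.

## References

- **[ABN11]** I. Abraham, Y. Bartal, O. Neiman. Advances in metric embedding theory. *Adv. Math.* 228 (2011), 3026–3126.
- **[ACEFN20]** I. Abraham, S. Chechik, M. Elkin, A. Filtser, O. Neiman. Ramsey spanning trees and their applications. *ACM Trans. Algorithms* 16 (2020), Article 19.
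- **[Bar96]** Y. Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. *FOCS* 1996, 184–193.
- **[Bar21]** Y. Bartal. Advances in metric Ramsey theory and its applications. arXiv:2104.03484.
- **[BGS16]** G. Blelloch, Y. Gu, Y. Sun. Efficient construction of probabilistic tree embeddings. arXiv:1605.04651.
- **[CKR04]** G. Calinescu, H. Karloff, Y. Rabani. Approximation algorithms for the 0-extension problem. *SIAM J. Comput.* 34 (2004), 358–372.
- **[Fil21]** A. Filtser. Hop-constrained metric embeddings and their applications. *FOCS* 2021, 492–503. Numbering follows the full version, arXiv:2106.14969.
- **[HHZ21]** B. Haeupler, D. E. Hershkowitz, G. Zuzic. Tree embeddings for hop-constrained network design. *STOC* 2021, 356–369.
- **[MN07]** M. Mendel, A. Naor. Ramsey partitions and proximity data structures. *J. Eur. Math. Soc.* 9 (2007), 253–275.
- **[NT12]** A. Naor, T. Tao. Scale-oblivious metric fragmentation and the nonlinear Dvoretzky theorem. *Israel J. Math.* 192 (2012), 489–504.
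- **[Sey95]** P. D. Seymour. Packing directed circuits fractionally. *Combinatorica* 15 (1995), 281–288.
- **[TwB26]** *Trees with Benefits: Stochastic Hop-Constrained Ramsey-Type Embeddings with Logarithmic Expected Distortion.* arXiv:2612.11460, December 2026.
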